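\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}

\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}

\title[Krasnosel'skii numbers for closed sets and open sets]{Krasnosel'skii numbers for closed sets and for open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peterson asked whether there is a number $m$, depending only on the dimension, such that if every $m$ points of a set are visible from a common point, then so are the points of every finite subset.  The answer is known to be positive for closed sets in the plane, and Keller and Perles used transfinite induction to show that it is negative for arbitrary sets.  We settle the problem for closed sets and for open sets in every dimension.  There is no such number for closed sets in $\rr^d$ if $d \ge 3$, or for bounded open sets in $\rr^d$ if $d \ge 2$.  Our examples are explicit.  In them, every finite subset can be seen almost entirely from one point, and yet no fixed number of guards suffices for all finite subsets.
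\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many questions about visibility are questions about intersections of convex sets in disguise.  Helly's theorem states that \textit{a finite family of convex sets in $\rr^d$ has a common point as soon as any $d+1$ or fewer of its members do} \cite{Hel23}.  One of its oldest applications is a criterion for an art gallery to be watched by a single guard.  Given a set $S \subset \rr^d$, we say that $p$ \textit{sees} $x$ in $S$ if the closed segment $[p,x]$ is contained in $S$.  A subset of $S$ is \textit{visible} if one point of $S$ sees all its points.

\begin{theoremp}[Krasnosel'skii 1946 \cite{Kra46}]
Let $S \subset \rr^d$ be a non-empty compact set.  If every set of at most $d+1$ points of $S$ is visible, then $S$ itself is visible.
\end{theoremp}

This conclusion is too strong for sets that are not compact.  For instance, any finite subset of the region $\{(x,y) : y \ge -x^2\}$ can be seen from a sufficiently high point, but no point sees the whole region.  The natural replacement is to ask that $S$ be \textit{finitely starlike}, meaning that all its finite subsets are visible.  The \textit{Krasnosel'skii number} of a class of sets is the least $m$ with the following property: a member of the class is finitely starlike whenever all its subsets of at most $m$ points are visible.

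In 1982, Peterson asked whether such a number exists without compactness \cite{Pet82} (see also \cite[Section E2]{CFG91}).  The problem was studied at length by Breen, who obtained positive answers in the plane under topological assumptions.

\begin{theoremp}[Breen 1988 \cite{Bre88}]
Let $S \subset \rr^2$ be a set that contains the interior of its closure.  If every set of at most four points of $S$ is visible, then $S$ is finitely starlike.
\end{theoremp}

In particular, closed sets in the plane have a Krasnosel'skii number.  Its value is three; we refer to \cite{KP21} for an account of this and of Breen's other results.  For arbitrary subsets of $\rr^d$, the best negative result was for a long time that the number, if it exists, is at least $(d+1)^2$.  Keller and Perles then showed that it does not exist.

\begin{theoremp}[Keller, Perles 2021 \cite{KP21}]
The class of all subsets of $\rr^2$ has no Krasnosel'skii number.
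\end{theoremp}

Their sets are built by transfinite induction from a well-ordering.  This leaves the possibility that the failure is a set-theoretic pathology, and that Peterson's question has a positive answer for reasonable sets.  To our knowledge, it has remained open for closed sets in dimension three and higher, and for open sets already in the plane.

In this paper we answer it for both classes.  The simplest of our examples is a triangle from which countably many segments have been removed.

\begin{theorem}[Open sets in the plane]\label{theorem-simple}
For every positive integer $m$ there is a bounded open set $S \subset \rr^2$ such that every set of at most $m$ points of $S$ is visible, but some set of $2m+2$ points of $S$ is not.
\end{theorem}

When a Helly-type statement fails, one can often recover it by allowing a bounded number of points in the conclusion, as in the $(p,q)$ theorem of Alon and Kleitman \cite{AK92}.  This is not possible here, even if we strengthen the hypothesis.  We say that a set $X \subset S$ is \textit{guarded} by $g$ points if each point of $X$ is seen in $S$ by one of them.

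\begin{definition}\label{definition-gallery}
Let $0<\varepsilon<1$.  A non-empty set $S \subset \rr^d$ is an \textit{$\varepsilon$-gallery} if it has the following two properties.
\begin{itemize}
\item[(G1)] For every finite list $v_1, \ldots, v_n$ of points of $S$, with repetitions allowed, some point of $S$ sees $v_i$ for at least $(1-\varepsilon)n$ indices $i$.
\item[(G2)] For every positive integer $g$, some finite subset of $S$ cannot be guarded by $g$ points.
\end{itemize}
\end{definition}

If $\varepsilon < 1/m$, then (G1) implies that every set of at most $m$ points is visible.  The case $g=1$ of (G2) says that $S$ is not finitely starlike.  Our main results are the following two theorems.

\begin{theorem}[Open galleries]\label{theorem-open}
For every $0<\varepsilon<1$ and every $d \ge 2$, there is a bounded open $\varepsilon$-gallery in $\rr^d$.  If $d \ge 3$, it can be chosen to be contractible.
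\end{theorem}

\begin{theorem}[Closed galleries]\label{theorem-closed}
For every $0<\varepsilon<1$ and every $d \ge 3$, there is a closed $\varepsilon$-gallery in $\rr^d$ which is a smooth $d$-dimensional manifold with boundary.  If $d \ge 4$, it can be chosen to be contractible.
\end{theorem}

On the line, a set in which every two points are visible is an interval, so it is finitely starlike.  This remark, Breen's theorem, and the two theorems above with $\varepsilon = 1/(m+1)$ give the full answer to Peterson's question for closed sets and for open sets.

\begin{corollary}\label{corollary-classification}
The class of closed subsets of $\rr^d$ has a Krasnosel'skii number if and only if $d \le 2$.  The class of open subsets of $\rr^d$ has a Krasnosel'skii number if and only if $d=1$, and the same holds for bounded open subsets.
\end{corollary}

The proofs have two components.

\begin{itemize}
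\item \textbf{Perforated lines.}  We block lines of sight with vertical lines that have windows in them.  Obstructing visibility with a subset of a line is an idea that we take from Keller and Perles \cite{KP21}.  Instead of choosing that subset point by point, we make it periodic in the logarithm of the height.  Raising a distant observer then translates all the crossing points at once, and an averaging argument replaces the transfinite induction.
\item \textbf{A lift to one more dimension.}  The visibility relations among finitely many points of an open set in $\rr^{d-1}$ can be reproduced in a closed set in $\rr^d$.  The extra coordinate is chosen last, and it imposes no constraints.
\end{itemize}

In Section \ref{section-screens} we set up the perforated lines and two operations that preserve visibility.  In Section \ref{section-open} we prove Theorems \ref{theorem-simple} and \ref{theorem-open}, and in Section \ref{section-closed} we prove Theorem \ref{theorem-closed}.  We collect some remarks and questions in Section \ref{section-remarks}.

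\section{Screens and transformations}\label{section-screens}

\subsection{Screens}

We write points of the plane as $(x,z)$, and we call $z$ the height.

\begin{definition}
A \textit{pattern} is a closed set $W \subset \rr$ such that $W + 1 = W$.  Its \textit{density} $\mu(W)$ is the Lebesgue measure of $W \cap [0,1)$.  Given $c \in \rr$, the \textit{screen} at $c$ with pattern $W$ is the closed set
\[
\Sigma(c,W) = \{c\} \times \Big( [-1,1] \cup \{ z \ge 1 : \ln z \in W\} \Big).
\]
\end{definition}

Suppose that $c$ lies strictly between $x$ and $p$.  The segment from $(x,z)$ to $(p,Z)$ crosses the vertical line through $(c,0)$ at height
\begin{equation}\label{equation-crossing}
(1-\theta) z + \theta Z, \qquad \mbox{where} \quad \theta = \frac{c-x}{p-x} \in (0,1).
\end{equation}
The number $\theta$ does not depend on the heights.  We call it the \textit{crossing parameter}.

Our first lemma shows that screens of small density block few lines of sight from a well-chosen observer.

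\begin{lemma}[Seeing through screens]\label{lemma-seeing}
Let $\Lambda \subset \rr$ be a set with finitely many points in each bounded interval, and let $W_c$ be a pattern for each $c \in \Lambda$.  Let $p \in \rr \setminus \Lambda$, and let $v_i = (x_i,z_i)$, $1 \le i \le n$, be points in the plane.  Denote by $\beta_i$ the sum of $\mu(W_c)$ over all $c \in \Lambda$ that lie strictly between $x_i$ and $p$.  Then there is $Z>0$ such that, for all but at most $\beta_1 + \dots + \beta_n$ indices $i$, the set
\[
\{ (1-s) v_i + s (p,Z) : 0 < s \le 1\}
\]
meets none of the screens $\Sigma(c,W_c)$, $c \in \Lambda$.
\end{lemma}

\begin{proof}
Since $p \notin \Lambda$ and $s=0$ is excluded, the set in the statement can only meet the screen at $c$ if $c$ is strictly between $x_i$ and $p$.  For each of these finitely many pairs $(i,c)$, let $\theta_{i,c}$ be the crossing parameter.  Consider
\[
B_i = \bigcup_{c} \left( W_c - \ln \theta_{i,c} \right),
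\]
where $c$ runs over the points of $\Lambda$ strictly between $x_i$ and $p$.  This is a pattern of density at most $\beta_i$.  If $t$ is uniformly distributed in $[0,1)$, the expected number of indices $i$ with $t \in B_i$ is at most $\sum_i \beta_i$.  We fix a value of $t$ for which this number is at most $\sum_i \beta_i$, and we take $Z = e^{t+N}$ for a large integer $N$.

Let $(i,c)$ be one of our pairs with $t \notin B_i$.  The set $W_c$ is closed and invariant under integer translations.  Therefore, the distance from $t + N + \ln\theta_{i,c}$ to $W_c$ is positive and independent of $N$.  As $N \to \infty$, the crossing height \eqref{equation-crossing} tends to infinity, and
\[
\ln \left( (1-\theta_{i,c}) z_i + \theta_{i,c}\, e^{t+N} \right) = t + N + \ln \theta_{i,c} + o(1).
\]
For all large $N$, the crossing height is thus greater than one and its logarithm is not in $W_c$, so the screen at $c$ is missed.  There are finitely many pairs, and hence one value of $N$ works for all of them.
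\end{proof}

The points that we want to hide will have height zero.  For them, the pattern controls the lines of sight to observers at every height.

\begin{lemma}[Hiding behind a screen]\label{lemma-hiding}
Let $c$ lie strictly between $x$ and $p$, with crossing parameter $\theta$, and let $Z > -1$.  Suppose that either $Z \le 0$, or $Z>0$ and $\ln Z + \ln \theta \in W$.  Then the segment from $(x,0)$ to $(p,Z)$ meets $\Sigma(c,W)$.
\end{lemma}

\begin{proof}
The crossing height is $\theta Z > -1$.  If it is at most one, the crossing point belongs to $\{c\} \times [-1,1]$.  Otherwise $Z>0$, and $\ln(\theta Z) \in W$ by assumption.
\end{proof}

\subsection{Two operations that preserve visibility}

It is convenient to construct unbounded sets of low dimension.  The following standard observations take care of the rest.

\begin{lemma}\label{lemma-projective}
Let $S \subset \rr^d$ be an open set contained in a translate of the open positive orthant.  Then there is a homeomorphism $\Psi$ from $S$ onto a bounded open set such that $p$ sees $x$ in $S$ if and only if $\Psi(p)$ sees $\Psi(x)$ in $\Psi(S)$.
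\end{lemma}

\begin{proof}
We may assume that $S \subset (0,\infty)^d$.  Let $\ell(y) = 1 + y_1 + \dots + y_d$ and $\Psi(y) = y/\ell(y)$.  This is a homeomorphism from $(0,\infty)^d$ onto the interior of a simplex.  For any two points $a,b$ of the orthant and $s \in [0,1]$, we have
\begin{equation}\label{equation-projective}
\Psi((1-s)a + sb) = (1-s')\Psi(a) + s' \Psi(b), \qquad s' = \frac{s\, \ell(b)}{(1-s)\ell(a) + s\, \ell(b)}.
\end{equation}
As $s$ runs over $[0,1]$, so does $s'$.  Therefore, $\Psi$ maps $[a,b]$ onto $[\Psi(a),\Psi(b)]$.
\end{proof}

\begin{lemma}\label{lemma-product}
If $S$ is an $\varepsilon$-gallery, then so is $S \times (0,1)$.
\end{lemma}

\begin{proof}
A point $(p,a)$ sees $(x,b)$ in $S \times (0,1)$ if and only if $p$ sees $x$ in $S$.  Properties (G1) and (G2) follow at once.
\end{proof}

\section{Results for open sets}\label{section-open}

\subsection{Two screens}

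Two screens are enough to rule out a Krasnosel'skii number.  We need the second one because an observer who stands very close to a screen can look at all the selected points through a single window.  Figure \ref{figure-screens} shows the construction.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[gray!12] (-3,-0.4) rectangle (3,5.6);
\draw[dashed] (-3,5.6) -- (-3,-0.4) -- (3,-0.4) -- (3,5.6);
\foreach \c in {-1.5,1.5}{
  \draw[ultra thick] (\c,-0.4) -- (\c,0.5);
  \draw[ultra thick] (\c,0.8) -- (\c,1.0);
  \draw[ultra thick] (\c,1.6) -- (\c,2.0);
  \draw[ultra thick] (\c,3.2) -- (\c,4.0);
}
\draw (-2.1,0) -- (0,5.2) -- (2.7,0.3);
\fill (-2.1,0) circle (2pt);
\fill (2.7,0.3) circle (2pt);
\fill (0,5.2) circle (2pt);
\node[right] at (0.1,5.2) {$(0,Z)$};
\end{tikzpicture}
\caption{A half-strip with two screens, not to scale.  The height of the observer can be adjusted so that any $m$ given points are seen through the windows.}\label{figure-screens}
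\end{figure}

\begin{proof}[Proof of Theorem \ref{theorem-simple}]
Let $\alpha = 2/(2m+1)$, and let $W = [0,\alpha] + \zz$.  Consider the open set
\[
S = \Big( (-2,2) \times (-1,\infty) \Big) \setminus \Big( \Sigma(-1,W) \cup \Sigma(1,W) \Big).
\]
By Lemma \ref{lemma-projective}, it is enough to prove that $S$ has the two visibility properties in the statement.

\textbf{Small sets are visible.}  Given at most $m$ points of $S$, we apply Lemma \ref{lemma-seeing} with $p=0$.  At most one screen lies between $p$ and any of the points, so $\sum_i \beta_i \le m\alpha < 1$.  Hence there are no exceptional indices.  Since the half-strip is convex and the given points are in $S$, the point $(0,Z)$ sees all of them.

\textbf{A set that is not visible.}  For $0 \le j \le m$, let $s_j = e^{-j\alpha}/(2m)$.  Let $X \subset S$ consist of the $2m+2$ points $(\pm(1+s_j),0)$.  Take any $(p,Z) \in S$.  By symmetry we may assume that $p \ge 0$.  We show that the screen at $-1$ hides one of the points $(-1-s_j,0)$ from $(p,Z)$.  By Lemma \ref{lemma-hiding}, we may assume that $Z>0$.

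The crossing parameter for $(-1-s_j,0)$ is $s_j/(s_j+1+p)$.  Thus it suffices to find an index $j$ such that $\varphi(\ln s_j) \in W$, where
\[
\varphi(\sigma) = \ln Z + \sigma - \ln (e^{\sigma} + 1 + p).
\]
Whenever $e^{\sigma} \le 1/(2m)$, we have
\[
\frac{2m}{2m+1} \le \varphi'(\sigma) = \frac{1+p}{e^{\sigma}+1+p} \le 1.
\]
The numbers $\ln s_j$ form an arithmetic progression with difference $-\alpha$.  Therefore, consecutive values $\varphi(\ln s_j)$ differ by at most $\alpha$, and
\[
\varphi(\ln s_0) - \varphi(\ln s_m) \ge m \alpha \cdot \frac{2m}{2m+1} = \frac{4m^2}{(2m+1)^2} > \frac{4m^2-1}{(2m+1)^2} = 1-\alpha.
\]
Suppose that none of these values is in $W$.  Points in different components of $\rr \setminus W$ are at distance greater than $\alpha$, so all the values lie in the same component.  This is impossible, because each component has length $1-\alpha$.
\end{proof}

\subsection{Hiding from many guards}\label{subsection-guards}

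To defeat several guards at once, we use patterns that are unions of arithmetic progressions of intervals at very different scales, one scale for each guard.  The nested-interval argument below is of a familiar kind.  Similar arguments give small sets that contain a copy of every finite configuration \cite{EK57}.

Fix $0<\varepsilon<1$.  For each positive integer $k$, choose an integer $q_k \ge 2^{k+1}k/\varepsilon$, and define
\begin{align*}
\lambda_{k,i} &= (16 q_k)^{-i} && \mbox{for } 0 \le i \le k, \\
C_{k,i} &= \lambda_{k,i} \Big( [0, 1/q_k] + \zz \Big) && \mbox{for } 1 \le i \le k.
\end{align*}
The set $C_{k,i}$ is a union of closed intervals of length $\lambda_{k,i}/q_k$, repeated with period $\lambda_{k,i}$.  Since $1/\lambda_{k,i}$ is an integer, it is a pattern, and its density is $1/q_k$.  Let
\[
W_k = C_{k,1} \cup \dots \cup C_{k,k}, \qquad \mbox{so that} \quad \mu(W_k) \le \frac{k}{q_k} \le \frac{\varepsilon}{2^{k+1}}.
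\]
We place two screens with pattern $W_k$, one on each side of the line $x = 8k$:
\[
\Sigma = \bigcup_{k \ge 1} \Big( \Sigma(8k-2, W_k) \cup \Sigma(8k+2, W_k) \Big).
\]
The set $\Sigma$ is closed, and the densities of all its screens add up to at most $\varepsilon$.  Between the two screens with index $k$ we place the finite set
\[
X_k = \left\{ (8k+u, 0) : u \in [-1,1] \cap \delta_k \zz \right\}, \qquad \delta_k = \lambda_{k,k}/q_k.
\]
It is disjoint from $\Sigma$.  Finally, let $Q = (0,\infty) \times (-1,\infty)$.

\begin{lemma}\label{lemma-guards}
Let $g$ be a positive integer, and let $X = X_g \cup \dots \cup X_{2g}$.  For any points $a_1, \ldots, a_g \in Q$ there is $v \in X$ with the following property.  For each $i$ there is $\theta_i \in (0, 3/5]$ such that $(1-\theta_i) v + \theta_i a_i \in \Sigma$.
\end{lemma}

\begin{proof}
Write $a_i = (p_i,Z_i)$.  The $g+1$ intervals $(8k-4,8k+4)$ with $g \le k \le 2g$ are pairwise disjoint, so one of them contains no $p_i$.  We fix the corresponding $k$, and we write $q$, $\lambda_i$, $C_i$ for $q_k$, $\lambda_{k,i}$, $C_{k,i}$.

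Let $\sigma_i \in \{-1,1\}$ be the sign of $p_i - 8k$, and let $P_i = |p_i - 8k| \ge 4$.  For $u \in [-1,1]$, the number $8k + 2\sigma_i$ lies strictly between $8k+u$ and $p_i$.  The corresponding crossing parameter is
\[
\theta_i(u) = \frac{2-\sigma_i u}{P_i - \sigma_i u} \le \frac{2-\sigma_i u}{4 - \sigma_i u} \le \frac35.
\]
The function $\ln \theta_i$ is strictly monotone on $[-1,1]$, and the absolute value of its derivative is $\frac{1}{2-\sigma_i u} - \frac{1}{P_i-\sigma_i u}$.  We have
\begin{equation}\label{equation-derivative}
\frac18 < \frac{2}{15} \le \frac{2}{(2-\sigma_i u)(4-\sigma_i u)} \le \frac{1}{2-\sigma_i u} - \frac{1}{P_i-\sigma_i u} \le 1.
\end{equation}

We now construct closed intervals $[-1,1] = J_0 \supset J_1 \supset \dots \supset J_g$ with two properties.  First, the length of $J_i$ is at least $\lambda_i/q$.  Second, if $i \ge 1$ and $Z_i>0$, then
\[
\ln Z_i + \ln \theta_i(u) \in C_i \qquad \mbox{for all } u \in J_i.
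\]
The interval $J_0$ is long enough.  Suppose that $J_{i-1}$ has been constructed, so its length is at least $\lambda_{i-1}/q = 16\lambda_i$.  If $Z_i \le 0$, we take $J_i = J_{i-1}$.  Otherwise, by \eqref{equation-derivative}, the image of $J_{i-1}$ under $u \mapsto \ln Z_i + \ln\theta_i(u)$ is an interval of length at least $2\lambda_i$.  It therefore contains one of the intervals of length $\lambda_i/q$ that form $C_i$.  Let $J_i$ be the preimage of that interval.  By the upper bound in \eqref{equation-derivative}, its length is at least $\lambda_i/q$.

Since $g \le k$, the length of $J_g$ is at least $\delta_k$, so $J_g$ contains a multiple $u$ of $\delta_k$.  Let $v = (8k+u,0) \in X_k$.  For every $i$, either $Z_i \le 0$ or $\ln Z_i + \ln \theta_i(u) \in W_k$.  By Lemma \ref{lemma-hiding}, the segment $[v,a_i]$ meets the screen at $8k+2\sigma_i$, and it does so at the parameter $\theta_i(u) \le 3/5$.
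\end{proof}

We can now prove the theorem for open sets.  In dimension three, we attach the screens to only one side of a slab, so that they create no tunnels.

\begin{proof}[Proof of Theorem \ref{theorem-open}]
\textbf{The plane.}  Let $S = Q \setminus \Sigma$, which is open.  Given points $v_1, \ldots, v_n$ of $S$, we apply Lemma \ref{lemma-seeing} with $p=1$.  Each $\beta_i$ is at most $\varepsilon$, so there are at most $\varepsilon n$ exceptional indices.  Since $Q$ is convex, the point $(1,Z)$ sees $v_i$ for every other index $i$.  This proves (G1), and Lemma \ref{lemma-guards} proves (G2).  Lemma \ref{lemma-projective} turns $S$ into a bounded open $\varepsilon$-gallery.

\textbf{Dimension three.}  Consider the open set
\[
S' = \Big( Q \times (0,1) \Big) \setminus \Big( \Sigma \times [1/5,1] \Big).
\]
A point of $S'$ stays in $S'$ if we decrease its last coordinate and keep it positive.  Hence $S'$ deformation retracts onto the convex set $Q \times (0,1/10]$, and it is contractible.

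Let $(v_1,y_1), \ldots, (v_n,y_n)$ be points of $S'$.  We apply Lemma \ref{lemma-seeing} to $v_1, \ldots, v_n$ with $p=1$; the lemma does not require these points to lie outside $\Sigma$.  If $i$ is not exceptional, every point of the segment from $(v_i,y_i)$ to $(1,Z,1/2)$, except possibly the first one, projects to $Q \setminus \Sigma$.  The first point is in $S'$ by assumption, so the whole segment is in $S'$.  This proves (G1).

For (G2), take $X$ as in Lemma \ref{lemma-guards}, and consider $X \times \{1/2\} \subset S'$.  Given $g$ points $(a_i,y_i)$ of $S'$, let $v$ and $\theta_i$ be given by that lemma.  The point $(1-\theta_i)(v,1/2) + \theta_i (a_i,y_i)$ projects to $\Sigma$, and its last coordinate is at least $(1-\theta_i)/2 \ge 1/5$.  It is therefore not in $S'$, and none of the $g$ points sees $(v,1/2)$.

\textbf{Higher dimensions.}  For every $d \ge 3$, Lemma \ref{lemma-product} shows that $S' \times (0,1)^{d-3}$ is a contractible open $\varepsilon$-gallery.  We make it bounded with Lemma \ref{lemma-projective}.
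\end{proof}

\section{Results for closed sets}\label{section-closed}

\subsection{Lifting an open set}

We cannot obtain a closed example by thickening the screens, since that would contradict Breen's theorem.  Instead, we send the boundary of an open example to infinity in a new direction.

Let $U \subset \rr^{d-1}$ be a non-empty open set.  Choose a smooth function $h : U \to [0,\infty)$ such that $\{u \in U : h(u) \le t\}$ is compact for every $t$.  Such a function exists on every smooth manifold \cite[Chapter 2]{Lee13}.  We consider its epigraph
\[
\widehat{U} = \{ (u,w) \in U \times \rr : w \ge h(u) \} \subset \rr^d.
\]

\begin{lemma}\label{lemma-lift}
The set $\widehat U$ is closed in $\rr^d$, and it is a smooth manifold with boundary homeomorphic to $U \times [0,\infty)$.  Moreover, for any $(u,w) \in \widehat U$ and $p \in U$, the following hold.
\begin{itemize}
\item[(a)] If $(p,H)$ sees $(u,w)$ in $\widehat U$ for some $H$, then $p$ sees $u$ in $U$.
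\item[(b)] If $p$ sees $u$ in $U$, then $(p,H)$ sees $(u,w)$ in $\widehat U$ for all sufficiently large $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a sequence $(u_j,w_j)$ in $\widehat U$ converges to $(u,w)$.  The values $h(u_j)$ are bounded, so the points $u_j$ lie in a compact subset of $U$.  Hence $u \in U$, and $h(u) \le w$ by continuity.  This shows that $\widehat U$ is closed.  The diffeomorphism $(u,w) \mapsto (u, w-h(u))$ of $U \times \rr$ maps $\widehat U$ onto $U \times [0,\infty)$.

Statement (a) follows by projecting the segment to $\rr^{d-1}$.  For (b), the function $s \mapsto h((1-s)u+sp)$ is smooth on $[0,1]$, so its derivative is bounded by some constant $C$.  If $H \ge w + C$, then for every $s \in [0,1]$ we have
\[
h((1-s)u+sp) \le h(u) + Cs \le (1-s) w + sH.
\]
This says that the segment from $(u,w)$ to $(p,H)$ is contained in $\widehat U$.
\end{proof}

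\begin{proof}[Proof of Theorem \ref{theorem-closed}]
Let $U \subset \rr^{d-1}$ be the bounded open $\varepsilon$-gallery from Theorem \ref{theorem-open}.  By Lemma \ref{lemma-lift}, the set $\widehat U$ is a closed smooth manifold with boundary in $\rr^d$.  If $d \ge 4$, then $U$ is contractible, and so is $\widehat U$.

Let $(u_1,w_1), \ldots, (u_n,w_n)$ be points of $\widehat U$.  By (G1) for $U$, some $p \in U$ sees $u_i$ for at least $(1-\varepsilon)n$ indices $i$.  By (b), if $H$ is large enough, then $(p,H)$ sees $(u_i,w_i)$ for all these indices.  This proves (G1) for $\widehat U$.

Let $X \subset U$ be a finite set that cannot be guarded by $g$ points.  If $g$ points guarded $\{(x,h(x)) : x \in X\}$ in $\widehat U$, then by (a) their projections would guard $X$ in $U$.  This proves (G2).
\end{proof}

\subsection{Compact sets with one point removed}

The closed sets above are necessarily unbounded, by Krasnosel'skii's theorem.  A projective transformation shows that they miss compactness by a single point.

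\begin{corollary}\label{corollary-punctured}
For every $0<\varepsilon<1$ and every $d \ge 3$, there is a compact set $K \subset \rr^d$ and a point $o \in K$ such that $K \setminus \{o\}$ is an $\varepsilon$-gallery.
\end{corollary}

\begin{proof}
Take $\widehat U$ as in the previous proof, and let $\Phi(u,w) = (u,1)/(1+w)$.  This is a homeomorphism from the half-space $\{w>-1\}$ onto the open upper half-space.  It maps segments onto segments, by the computation \eqref{equation-projective} with $\ell(u,w) = 1+w$.  Therefore, $\Phi(\widehat U)$ is an $\varepsilon$-gallery that does not contain the origin $o$.

Since $U$ is bounded and $\widehat U$ is closed, every sequence in $\widehat U$ has a subsequence that either converges in $\widehat U$ or has last coordinate tending to infinity.  In the second case, its image under $\Phi$ converges to $o$.  Hence $K = \Phi(\widehat U) \cup \{o\}$ is compact.
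\end{proof}

\section{Final remarks and open problems}\label{section-remarks}

\subsection{Fractional and integral guarding}

Property (G1) says that an $\varepsilon$-gallery is almost guarded by one point, for every finitely supported probability measure with rational weights.  Property (G2) says that this gives no bound on the number of guards.  A related contrast is known for compact planar galleries in which every point sees a fixed fraction of the area.  Kalai and Matou\v{s}ek bounded the number of guards for simply connected galleries of this kind, and they showed that no such bound holds if arbitrarily many holes are allowed \cite{KM97}.  Theorem \ref{theorem-open} shows that, in our setting, contractibility does not help from dimension three on.

\subsection{Further restrictions on the sets}

Our closed examples in $\rr^3$ have the homotopy type of a planar domain with infinitely many holes, and we obtain contractible closed examples only for $d \ge 4$.

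\begin{problem}
Do the closed contractible subsets of $\rr^3$ have a Krasnosel'skii number?
\end{problem}

Each of our screens has infinitely many windows.  This is needed in Lemma \ref{lemma-seeing}, because a point may be arbitrarily close to a screen.  Our examples are therefore not semialgebraic.

\begin{problem}
For which $d$ do the semialgebraic subsets of $\rr^d$ have a Krasnosel'skii number?
\end{problem}

\subsection{The size of the smallest obstruction}

In Theorem \ref{theorem-simple}, the factor two comes from using a separate group of $m+1$ points for each screen.  By Lemma \ref{lemma-lift}, the same bound $2m+2$ holds for closed sets in $\rr^3$.  We do not know whether this factor can be avoided.

\begin{problem}
For every $m$, is there an open set in the plane in which every $m$ points are visible but some $m+1$ points are not?
\end{problem}

\end{document}
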